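# Scattering off an oscillating target: Exact universal profile and infinite ladders of rainbow singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical scattering off a hard convex target oscillating in the plane, in the regime where a particle hits the target many times. The shape and the law of motion are arbitrary analytic functions. We prove that near any regular gliding orbit the outgoing velocity after $\ell$ collisions is described, on the scale $\ell^{-6/5}$, by one parameter-free function. We give this function as an infinite product and show that it has exactly one stationary point. For a harmonically oscillating wall or large disk in a parallel beam, the number of rainbow singularities is infinite if and only if the beam velocity equals the maximum target velocity. This corrects the earlier conclusion that the number is finite. For the wall we also derive the critical exponents and amplitudes of the collision statistics, and we discuss the inverse problem.

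## I. INTRODUCTION

A moving hard target exchanges energy with a projectile and can hit it repeatedly. Its scattering functions are therefore nontrivial even when there are no periodic orbits [1,2].

Brouzos *et al.* [1] computed cross sections for a harmonically oscillating wall and disk. They found a sequence of rainbow singularities (RSs), one for each interval of constant collision number $\ell$. The pattern was richest at $v_0=1$, where $v_0$ is the beam velocity divided by the maximum target velocity. From simulations and an approximate treatment of $\ell=2$, they argued that the pattern is universal for convex targets. They noticed that $\ell$ is unbounded at $v_0=1$, but concluded that the RSs form a finite set.

Vinokurova and Rosanov [3] later described a sticking regime, in which the particle follows the wall for half a period. Leonel and Oliveira [4] measured power laws for successive collisions in the Fermi–Ulam model. They fitted exponents $-3.98(3)$ and $-3.99(5)$ and identified the value $-4$.

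Some ingredients of our analysis come from other problems. Adiabatic invariance of rapid bouncing is classical [5,6]. The local dynamics at a cubic tangency has been studied for impact oscillators [7,8], and the failure of adiabatic invariance at a flat boundary point for billiards [9]. The wave analogue is Popov's inflection problem [10]. Specifying a long orbit by data at both ends is an idea of Shilnikov [11]. We are not aware of a derivation of the scattering function across a whole sticking episode, or of its rainbows.

Here we derive that function with control of all derivatives, as is needed to count RSs. This makes the universality proposed in Ref. [1] a theorem for large $\ell$, extends it to anharmonic motion, and decides when the set of RSs is finite.

Section II describes the setup and Sec. III states the scattering law. Section IV solves a model that produces the universal function. Section V proves the law and applies it to the wall and the disk. Section VI treats the inverse problem, and Sec. VII concludes.

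## II. SCATTERING SETUP

### A. Scattering dynamics

The target is a wall or a bounded convex body with analytic boundary. It is displaced by an analytic periodic vector $\mathbf r_s(t)$, and reflections are elastic in its rest frame. In units of amplitude and frequency, the harmonic law is $\mathbf r_s=(\sin t,0)$.

Let $h$ be the signed distance of the particle from the boundary. At the nearest boundary point let $s$ be the arc length, $\kappa$ the curvature and $\hat{\mathbf n}$ the outward normal. Put $m=(1+\kappa h)^2\dot s$ and $\zeta=(t,s,m)$. In the frame of the target,

$$
\dot\zeta=V(\zeta,h),\qquad \ddot h=-G(\zeta,h),\qquad G=\ddot{\mathbf r}_s\cdot\hat{\mathbf n}-\frac{\kappa m^2}{(1+\kappa h)^3},\tag{1}
$$

with $V$ analytic. At $h=0$ the sign of $\dot h$ is reversed and $\zeta$ is unchanged.

A contact with the target is a *collision* if $w=|\dot h|>0$. It is a *simple grazing* if $\dot h=0<\ddot h$, and it is *degenerate* if $\dot h=\ddot h=0$.

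### B. Gliding arcs

The equation $\dot\zeta=V(\zeta,0)$ describes sliding along the boundary under the normal load $g=G(\zeta,0)$. We call a solution on $[t_-,t_+]$ a *regular gliding arc* if:

1. $g>0$ for $t_-<t<t_+$, with simple zeros at both ends;
2. the free half-lines continuing the arc into the past and future have no further contact with the target and recede to infinity.

The incoming half-line is the *critical line*. We define

$$
\gamma_\pm=|\dot g(t_\pm)|,\qquad L=\int_{t_-}^{t_+}g^{2/3}\,dt.\tag{2}
$$

The laboratory velocity and the normal at $t_+$ are denoted by $\mathbf v_+$ and $\hat{\mathbf n}_+$. Regularity persists under small perturbations. We label nearby arcs by their starting point $\eta$ on the surface $g=0$.

### C. Beam configuration

Continue an incoming line near the critical line straight through the target. Along it, $G$ has a simple zero near $t_-$. At that instant put $q_-=h$ and $p_-=-\dot h$, and let $\eta_-$ label the gliding solution through $\zeta$. These are analytic coordinates on incoming lines, and the critical lines are $q_-=p_-=0$. Time reversal defines $(q_+,p_+,\eta_+)$ for outgoing lines.

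A *beam* is an analytic one-parameter family of incoming lines. The parallel beam of Ref. [1] is $x=x_0+v_0t$, $y=b$, with $v_0>0$. Its parameter is $b$ for a bounded target and the emission phase for the wall.

## III. DIFFERENTIAL CROSS SECTIONS AND SCATTERING FUNCTIONS

Let $\Phi(\mathbf v_{out})$ be an analytic observable, such as the outgoing speed or angle. An RS of its cross section arises at an isolated stationary point of $\Phi$ as a function of the beam parameter. A nondegenerate stationary point gives an inverse square root peak. We call a maximal parameter interval of constant $\ell$ a *window*.

For $z\ge1$, define $f(z)>3$ by

$$
f+\frac4{f-1}=z+10+\frac4{z+1},\qquad z_*=f(1)=7+4\sqrt2.\tag{3}
$$

With $z_1=z$ and $z_{j+1}=f(z_j)$, put

$$
D(z)=\lim_{n\to\infty}\Big(\frac{z_n}{6}\Big)^{4/5}\prod_{j=1}^{n-1}\frac{z_j+1}{z_{j+1}-1},\tag{4}
$$

$$
P(z)=\frac{12z-z^2-15}{72\,D(z)},\qquad Q(z)=\frac{(z-3)(15z-z^2-18)}{648\,D(z)^{3/2}}.\tag{5}
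$$

**Theorem 1 (profile).** The function $D$ is positive and analytic on $[1,z_*]$. On this interval $P$ has exactly one stationary point, a nondegenerate interior maximum $P_{max}\approx0.32$. Its minimum is $P_{min}=P(1)=P(z_*)\approx-0.18$.

**Theorem 2 (scattering law).** Let $\eta_0$ be a regular gliding arc. For every large $\ell$, the nearby orbits with exactly $\ell$ collisions are parametrized by $(z_-,z_+,\eta)$. Here $\eta$ is near $\eta_0$, and $(z_-,z_+)$ fills a curvilinear square that tends to $[1,z_*]^2$. Their incoming and outgoing lines satisfy

$$
\begin{aligned}
p_\pm&=\gamma_\pm^{1/5}(L/\ell)^{6/5}\,[P(z_\pm)+o(1)],\\
q_\pm&=\gamma_\pm^{-1/5}(L/\ell)^{9/5}\,[Q(z_\pm)+o(1)],\\
\eta_\pm&=\eta+O(\ell^{-2}),
\end{aligned}\tag{6}
$$

with $L$ and $\gamma_\pm$ evaluated at $\eta$. The errors are analytic and uniform in a fixed complex neighborhood of $[1,z_*]^2\times\{\eta_0\}$, so the estimates can be differentiated any number of times. Every incoming line with $\eta_-$ near $\eta_0$ and small $(q_-,p_-)\ne0$ belongs to one of these families.

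At $q_+=0$ the outgoing velocity is exactly $\mathbf v_++p_+\hat{\mathbf n}_+$, evaluated at $\eta_+$. Hence

$$
\mathbf v_{out}=\mathbf v_+(\eta)+\gamma_+^{1/5}(L/\ell)^{6/5}\,[P(z_+)\,\hat{\mathbf n}_++o(1)].\tag{7}
$$

**Corollary (rainbow ladder).** Suppose that a beam contains the critical line of $\eta_0$, and that $q_-$ has nonzero derivative along the beam there. Suppose also that $\chi=\hat{\mathbf n}_+\cdot\nabla\Phi(\mathbf v_+)\neq0$. Then for every large $\ell$ there are exactly two windows near that line. Each produces exactly one RS, of square root type, at

$$
\Phi_\ell=\Phi(\mathbf v_+)+\chi\,\gamma_+^{1/5}\,[P_{max}+o(1)]\,(L/\ell)^{6/5}.\tag{8}
$$

In particular, there are infinitely many distinct RSs.

*Proof.* On the beam, $p_-$ and $\eta_--\eta_0$ are analytic functions of $q_-$ that vanish at zero. By Eq. (6), these conditions read $P(z_-)=o(1)$ and $\eta=\eta_0+O(\ell^{-9/5})$. The zeros $6\pm\sqrt{21}$ of $P$ are simple and lie inside $(1,z_*)$. The implicit function theorem therefore gives two branches, each parametrized by $z_+$.

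Inside a window, $z_+$ is in turn an analytic function of the beam parameter, so it is a valid coordinate. Equation (7), its first two derivatives and Theorem 1 give the claim. ∎

## IV. A GEDANKENEXPERIMENT: THE CUBIC WALL

### A. Exact solution

Consider a wall whose acceleration is linear in time, so that $\ddot h=-t$. An incoming line is $h=q-pt-t^3/6$. Unless $q=p=0$, it has a first collision, preceded by at most one simple grazing.

The flight of duration $\tau_n$ that starts at the $n$th collision can be written as

$$
h(t_n+u)=\tfrac16\,u(\tau_n-u)\big[u+\tfrac12\tau_n(z_n-1)\big],\qquad z_n>1.\tag{9}
$$

Differentiation gives

$$
t_n=\frac{\tau_n(z_n-3)}6,\quad w_n=\frac{\tau_n^2(z_n-1)}{12},\quad t_{n+1}=\frac{\tau_n(z_n+3)}6,\quad w_{n+1}=\frac{\tau_n^2(z_n+1)}{12}.\tag{10}
$$

Equating $t_{n+1}^2/w_{n+1}$ for two successive flights yields $z_{n+1}=f(z_n)$. Equating $w_{n+1}$ yields $\tau_{n+1}^2/\tau_n^2=(z_n+1)/(z_{n+1}-1)$.

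Before the first collision, $h(t_1-u)=u(w_1-t_1u/2+u^2/6)$. For $t_1\le0$ this is positive for all $u>0$. For $t_1>0$ the bracket has minimum $\tau_1^2(14z_1-z_1^2-17)/96$, which has a simple zero at $z_1=z_*$. First flights therefore correspond exactly to $z=z_1\in(1,z_*]$.

Define $K=\lim\tau_nt_n^{2/3}$, so that $K^{6/5}=\tau_1^2D(z)$. The relations $p=w_1-t_1^2/2$ and $q=pt_1+t_1^3/6$ become

$$
p=K^{6/5}P(z),\qquad q=K^{9/5}Q(z).\tag{11}
$$

The values $z=1$ and $z=z_*$ describe the same grazing orbit, with and without the grazing contact counted. Hence $P(1)=P(z_*)$.

We also need the area of the set $K\le1$ in the $(q,p)$ plane. The flow preserves $dh\,d\dot h$, and at large $t$ we have $K\sim2wt^{-1/3}$. The set thus becomes asymptotically $\{h\ge0,\ \dot h^2+2th\le w^2\}$ with $w=t^{1/3}/2$. Its area is

$$
\frac{2w^3}{3t}=\frac1{12}.\tag{12}
$$

### B. Shape of the profile: proof of Theorem 1

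Write $f(z)=z+10+\delta$. Equation (3) becomes

$$
\delta=\frac{4(8+\delta)}{(z+1)(z+9+\delta)}.
$$

For complex $z$ with $\mu=\operatorname{Re}z\ge5$, the right side is a contraction of the disk $|\delta|\le1/2$. So $f$ is analytic there, $\operatorname{Re}f\ge\mu+9.5$, and $|\delta|\le34/[(\mu+1)(\mu+8.5)]$.

Equation (4) reads $D(z)=(z/6)^{4/5}e^{\rho(z)}$, where

$$
\rho(z)=\sum_{j\ge1}r(z_j),\qquad r(z)=\frac45\ln\frac{f(z)}z-\ln\frac{f(z)-1}{z+1}.
$$

Let $r_0$ denote $r$ with $\delta$ set to zero. Its expansion in $1/(z+5)$ starts at third order and has nonnegative coefficients. Since $r_0(5)=\frac45\ln3-\ln\frac73<0.032$, we get $|r_0|\le32/(\mu+5)^3$. Furthermore,

$$
|r-r_0|=\left|\int_0^\delta\Big[\frac15+\frac4{5(z+10+u)}\Big]\frac{du}{z+9+u}\right|\le\frac{9}{(\mu+1)(\mu+8.5)^2}\le\frac9{(\mu+5)^3}.
$$

The series therefore converges to an analytic function, and

$$
|\rho(z)|\le\frac{41}{(\mu+5)^3}+\frac{41}{19(\mu+5)^2}<0.07.\tag{13}
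$$

Cauchy's estimates on disks of radius $7.6$ give $|\rho'|<0.01$ and $|\rho''|<0.003$ for real $z\ge z_*$.

Now take $z\in[1,z_*]$ and put $a=z+1$, $c=f(z)-1$. Then $c+4/c=a+4/a+8$ and $c>11.6$. The identity $D(z)=(a/c)D(c+1)$ shows that $D$ is positive and analytic. It also gives

$$
P=\frac{6^{4/5}}{72}N(a)e^{\beta(c)},\qquad N=14-a-\frac{28}a,\qquad \beta=\ln c-\frac45\ln(c+1)-\rho(c+1).\tag{14}
$$

On this range $|N|<3.5$, $|\beta'|<0.04$ and $\beta''<0.003$. Also $c'=dc/da=(1-4/a^2)/(1-4/c^2)$ lies in $[0,1)$.

The derivative $P'$ is a positive multiple of $\Psi=N'+N\beta'c'$. At a zero of $\Psi$ we have $|N'|=|28/a^2-1|<0.14$, which forces $4.9<a<5.8$. There $N>0$, $N''<-0.28$ and $0<c''<0.08$. Consequently

$$
\Psi'=N''+N'\beta'c'+N(\beta''c'^2+\beta'c'')<-0.28+0.006+0.022<0.
$$

Thus every zero of $\Psi$ is a simple downward crossing. Since $N'=6$ at the left end and $N'<-0.8$ at the right end, there is exactly one zero.

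The quoted values of $P_{max}$ and $P_{min}$ follow from Eq. (14) with $\rho$ omitted. By Eq. (13), the omission changes them by less than $1.5\%$. ∎

## V. THE INFLUENCE OF THE GEOMETRY ON THE SCATTERING DYNAMICS

### A. Arbitrary target: proof of Theorem 2

We construct half an orbit from each end of the arc and join the halves in the middle. Parameters are complex in steps 1–4.

Write $\zeta=(\sigma,\eta)$, where $\sigma$ is the gliding time from the start of the arc. Then

$$
\dot\sigma=1+O(h),\qquad \dot\eta=O(h),\qquad G=g+O(h),\qquad g=\gamma_-\sigma[1+O(\sigma)].
$$

*1. One collision.* The launch speed of a flight is analytic in its starting point and its duration $\tau$, by the implicit function theorem applied to $h(\tau)/\tau$. During the flight $h=O(|\tau|^2(|\sigma|+|\tau|))$, so $G$ is linear in time up to $O(\tau^2)$. Integrating over the flights before and after collision $n+1$ gives

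$$
w_{n+1}=\tfrac12g\tau_n-\tfrac16\dot g\tau_n^2+O(\tau_n^3)=\tfrac12g\tau_{n+1}+\tfrac16\dot g\tau_{n+1}^2+O(\tau_{n+1}^3),\tag{15}
$$

where $g$ and $\dot g=\partial_\sigma g$ are evaluated at that collision. For small $|\tau_n/\sigma_n|$, Rouché's theorem gives a unique analytic solution near $\tau_n$:

$$
\frac{\tau_{n+1}}{\tau_n}=1-\frac{2\dot g\tau_n}{3g}+O(\tau_n^2/\sigma_n^2).
$$

Introduce

$$
K_n=\tau_n\,g(\sigma_n,\eta_n)^{2/3},\qquad \Lambda_n=\int_0^{\sigma_n}g(\sigma,\eta_n)^{2/3}d\sigma,\qquad \nu_n=\Lambda_n/K_n.
$$

The first-order changes of $\tau$ and $g^{2/3}$ cancel in $K_n$, and $|\nu_n|$ is comparable to $|\sigma_n/\tau_n|$. Therefore

$$
\begin{aligned}
K_{n+1}&=K_n[1+O(\nu_n^{-2})],&\Lambda_{n+1}&=\Lambda_n+K_n[1+O(\nu_n^{-1})],\\
\nu_{n+1}&=\nu_n+1+O(\nu_n^{-1}),&\eta_{n+1}&=\eta_n+O(\tau_n^3\sigma_n).
\end{aligned}\tag{16}
$$

The function $\Lambda^{3/5}$ is an analytic coordinate along the arc, including at $\sigma=0$. Put $L_0=L(\eta_0)$. For small $\alpha>0$ and $\eta$ near $\eta_0$, Eqs. (16) thus hold uniformly in the domain where $|\Lambda|<3L_0/4$, $|\arg\Lambda|<\alpha$ and $|\nu|$ exceeds a fixed constant.

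*2. The first flights.* Let $z$ be near $[1,z_*]$, and let $K$ be small with $|\arg K|<\alpha/2$. Define the first flight by

$$
\tau_1=\varepsilon=\gamma_-^{-2/5}K^{3/5}D(z)^{-1/2},\qquad w_1=\gamma_-\varepsilon^2(z-1)/12,\qquad \eta_1=\eta.\tag{17}
$$

The launch formula in Eq. (15) determines $\sigma_1=\varepsilon(z-3)/6+O(\varepsilon^2)$.

Measure time in units of $\varepsilon$ and $h$ in units of $\gamma_-\varepsilon^3$. Equation (1) then becomes the cubic wall with an analytic $O(\varepsilon)$ perturbation. For the cubic wall the root $\tau_{n+1}$ of Eq. (15) is simple, because $t_{n+1}>0$. Any fixed number of flights therefore converges analytically to those of Sec. IV. In particular,

$$
p_-=\gamma_-^{1/5}K^{6/5}[P(z)+O(K^{3/5})],\qquad q_-=\gamma_-^{-1/5}K^{9/5}[Q(z)+O(K^{3/5})],\tag{18}
$$

with errors analytic in $K^{3/5}$, and $\eta_-=\eta+O(\varepsilon^4)$.

*3. Half an orbit.* For the cubic wall, Sec. IV gives $\nu_M=(z_M-3)/10=M+O(1)$ and $K_M/K=1+O(1/M)$. By step 2 the same holds for the true orbit once $K$ is small enough. The constants do not depend on $M$.

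Fix $M$ large. Induction with Eqs. (16) gives, for $n\ge M$,

$$
\nu_n=n+O(\ln n),\qquad K_n/K=1+O(1/M).
$$

These bounds imply $\Lambda_n=nK[1+O(\ln M/M)]$. The orbit therefore stays in the domain of Eqs. (16) while $|nK|\le2L_0/3$, which closes the induction.

Moreover $|\sigma_n|=O(|nK|^{3/5})$ and $|\tau_n|=O(|\sigma_n|/n)$. The total drift of $\eta$ is thus $O(|K|^{12/5}\sum_{j\le n} j^{-3/5})=O(|K|^2)$. Since $M$ is arbitrary,

$$
K_n/K\to1,\qquad \Lambda_n/(nK)\to1,\qquad \eta_n=\eta+O(K^2),\tag{19}
$$

uniformly as $K\to0$ and $n\to\infty$ with $|nK|\le2L_0/3$.

*4. Matching.* Start one half-orbit from the entry with data $(K_-,z_-,\eta)$. Start another backward in time from the exit with data $(K_+,z_+,\eta')$. Put $K_\pm=k_\pm/\ell$, with $k_\pm$ in a small complex disk about $L_0$.

Let $n=\lfloor\ell/2\rfloor$. We require that collision $n$ of the first half and collision $\ell+1-n$ of the second have the same $(\zeta,w)$. Use $(\Lambda,\ell K_n,\eta)$ as coordinates of this state. Near the middle of the arc the flight durations before and after a collision have ratio $1+O(1/\ell)$. By Eq. (19), the matching equations converge uniformly to

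$$
k_-/2=L(\eta')-k_+/2,\qquad k_-=k_+,\qquad \eta=\eta'.\tag{20}
$$

This system has the nondegenerate solution $k_\pm=L(\eta)$, $\eta'=\eta$. Uniform convergence of analytic functions implies convergence of their derivatives. For large $\ell$ the exact equations therefore have a unique solution in a fixed neighborhood of this point. It is analytic in $(z_-,z_+,\eta)$ and real for real parameters. Substituting it in Eq. (18) and its exit counterpart gives Eq. (6).

We record one refinement. Adding a flight to the first half changes $(\Lambda,\ell K_n,\eta)$ by $(L/\ell,0,0)+o(1/\ell)$, by Eqs. (16). Linearizing the matching equations shows that, at fixed $(z_-,z_+,\eta)$,

$$
K_-^{(\ell)}-K_-^{(\ell+1)}=[L+o(1)]/\ell^2.\tag{21}
$$

*5. The solutions are physical.* On all flights except the first and the last, $G>0$. There $h$ is concave and hence positive. On the first flight, $h/[u(\tau_1-u)]$ is increasing, as in Eq. (9). That flight therefore starts with a collision and stays outside the target exactly when $z_->1$.

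The incoming line has no earlier crossing exactly when $z_-\le z_*+O(\varepsilon)$, because the threshold found in Sec. IV A is a simple zero. The same conditions hold at the exit. Together they define the curvilinear square.

*6. No orbit is missed.* Take an incoming line with small $(q_-,p_-)\neq0$ and rescale time by $\max(|q_-|^{1/3},|p_-|^{1/2})$. The orbit is then close to a compact family of noncritical orbits of the cubic wall. Its first flight therefore has the form (17), with $z_-$ near $[1,z_*]$, and step 3 carries it past the middle of the arc.

The estimates of step 1 also hold in the second half, with $\sigma$ and $\Lambda$ measured from the exit. There $\nu$ decreases by $1+O(1/\nu)$ per flight. Thus $K_n$ changes only by a bounded factor until $\nu$ has fallen to a fixed large value. After rescaling, the remaining motion is close to a compact family of noncritical, time-reversed orbits of the cubic wall. The particle leaves after boundedly many further collisions, and its last flight again has the form (17).

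Now apply Eq. (19) from both ends. It gives $K_+/K_-\to1$, and the numbers of flights needed to reach $\Lambda=L/2$ are asymptotic to $L/(2K_\pm)$. Hence $\ell K_\pm\to L$, and the orbit is the unique solution of step 4. ∎

### B. Orbits away from the critical line

From now on the motion is harmonic and the beam is parallel to it. For a disk of radius $R$, write $\hat{\mathbf n}=(-\cos\varphi,\sin\varphi)$. Gliding obeys

$$
R\ddot\varphi=\sin t\sin\varphi,\qquad g=\sin t\cos\varphi-R\dot\varphi^2,\qquad \dot g=\sin t\cos\varphi\,[\cot t-3\dot\varphi\tan\varphi].\tag{22}
$$

The bracket has negative time derivative for $0<t<\pi$ and $0<\varphi<\pi/2$.

**Lemma.** For the wall or the disk with fixed $v_0\ne1$, the collision number is bounded and there are finitely many RSs in speed and angle. For the wall, the bound on the collision number is uniform for $v_0$ in a compact subset of $(0,\infty)$, outside any neighborhood of the critical line.

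*Proof.* Let the illuminated boundary be $x=B(y)+\sin t$, with $B=0$ or $B=-\sqrt{R^2-y^2}$. Let $H=B(y)+\sin t-x$ be the horizontal gap. For the disk take $b\ge0$. Then $v_y\geq0$ never decreases, and a particle that passes $y=R$ does not return. Along a free line,

$$
\ddot H=B''(y)v_y^2-\sin t,
$$

and the first term is nonnegative and convex in $t$.

*(i) All collisions occur within one period.* The function $Z=H-\sin t$ is convex, since $\dot H$ jumps upward at collisions. We have $Z\le1$ at collisions and $Z\ge1$ when $\sin t=-1$. If such an instant lay strictly between two collisions, $Z$ would equal $1$ between them. Both contacts would then have $\dot H=\cos t=0$, a contradiction.

*(ii) A degenerate contact with $b<R$ requires $v_0=1$.* At such a contact $\sin t_c\ge0$, and $\ddot H\ge0$ just before it. If $B''v_y^2=0$, this forces $t_c=0$ modulo $2\pi$ and $H=\sin t-t$. That line has no earlier collision, so it is the incoming line and $v_0=1$.

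Otherwise $0<t_c<\pi$, and strict convexity of $\ddot H$ gives $\ddot H>0$ on $(0,t_c)$. Then

$$
H(t)=\int_t^{t_c}(t'-t)\ddot H(t')\,dt'
$$

is positive for $0\le t<t_c$ and exceeds $\sin t-t>0$ for $t<0$. Again there is no earlier collision, which contradicts $v_y\ne0$.

*(iii) Collisions cannot accumulate at a time $t_*$.* If they did, $h$ and $\dot h$ would tend to zero. Suppose first that $g>0$ at $t_*$, or that $g=0>\dot g$ there. Then $G>0$ just before $t_*$, and $E=h+\dot h^2/(2G)$ satisfies

$$
\dot E=-\dot G\dot h^2/(2G^2)\ge-CE
$$

for some constant $C$. So $E$ stays away from zero. But $E=h\to0$ at the tops of the flights.

In all other cases $G<0$ just before $t_*$, which forbids repeated flights. This is immediate unless $g$ has a double zero. A double zero can occur only for the disk with $b>0$, where $v_y>0$ implies $\dot\varphi>0$. Equation (22) then gives $\ddot g<0$. Also $G=o(t_*-t)$, so $h=o((t_*-t)^3)$ and $G\sim\ddot g\,(t-t_*)^2/2<0$.

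*(iv) Rays near the edge of the disk.* As $b\to R$, all collision normals become vertical, so the total change of $v_x$ tends to zero. Collisions can then occur only near the finitely many zeros of $\xi(t)=x_0+v_0t-\sin t$. For $v_0\ne1$ these are at most double.

Near a simple zero $G\approx-\dot\xi^2/R<0$. Near a double zero with $\sin t<0$ we have $\ddot H>0$. Either case allows at most one collision. At a double zero with $\sin t>0$ we have $\xi>0$ just before it, so the particle has already passed above the disk.

By (i)–(iii), every noncritical orbit away from the edge has finitely many collisions and simple grazings in the relevant bounded time interval. A nearby orbit has at most one collision near each of them. Compactness and (iv) give the bounds.

With $\ell$ and the collision times bounded, the scattering functions are definable from polynomials and from sine and cosine on a compact interval. Every subset of the line definable in this way is a finite union of points and intervals [12]. This applies to the set of stationary points. ∎

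### C. Oscillating wall

Here $g=\sin t$ on $[0,\pi]$, $\gamma_\pm=1$, $p_-=v_0-1$, and

$$
L=\int_0^\pi\sin^{2/3}t\,dt=\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(4/3)}\approx2.24.
$$

The emission phase is taken to be uniformly distributed.

**Theorem 3.**

(a) There are infinitely many RSs if and only if $v_0=1$. For large $\ell$ they lie at

$$
|v_{out}|=1+[P_{max}+o(1)](L/\ell)^{6/5}.\tag{23}
$$

The low-velocity minima between them obey the same law with $P_{min}$ in place of $P_{max}$.

(b) The largest collision number satisfies

$$
\ell_{max}\sim L\Big(\frac{P_{max}}{v_0-1}\Big)^{5/6}\quad(v_0\downarrow1),\qquad \ell_{max}\sim L\Big(\frac{|P_{min}|}{1-v_0}\Big)^{5/6}\quad(v_0\uparrow1).\tag{24}
$$

There are at least $[2-o(1)]\ell_{max}$ rainbow orbits per period.

(c) At $v_0=1$ the probability of exactly $\ell$ collisions is

$$
W_\ell\sim\frac{9L^{9/5}}{10\pi}\big[Q(6+\sqrt{21})-Q(6-\sqrt{21})\big]\,\ell^{-14/5}.\tag{25}
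$$

If instead $v_0$ has a continuous density $\varrho_0$, compactly supported in $(0,\infty)$ and with $\varrho_0(1)>0$, then

$$
W_\ell\sim\frac{\varrho_0(1)L^3}{8\pi}\,\ell^{-4}.\tag{26}
$$

*Proof.* By the Lemma, all orbits with large $\ell$ are covered by Theorem 2. Part (a) follows from the Corollary, Eq. (7) and the Lemma.

For (b), an orbit with $\ell$ collisions must satisfy $P(z_-)+o(1)=(v_0-1)(\ell/L)^{6/5}$. This gives the upper bounds. When the right side lies in a compact subset of $(P_{min},P_{max})$, Theorem 1 gives two simple roots. As in the Corollary, each yields a window with one RS. This proves the lower bounds.

For (c), fix $z_-$. The map $z_+\mapsto K_-$ is continuous and injective, since $(K_-,z_-)$ determines the orbit. At the upper end of the range of $z_+$ the outgoing line grazes the wall. That orbit is also the one with $\ell+1$ contacts and $z_+=1$. By Eq. (21), the values of $K_-$ giving $\ell$ collisions thus fill an interval of length $\sim L/\ell^2$ near $L/\ell$.

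By Eqs. (12) and (18), the area element integrated over $z_-$ is $[1+o(1)]\,d(K^3/12)$. The $\ell$-collision region of the $(q_-,p_-)$ plane therefore has area $\sim L^3/(4\ell^4)$. The probability density at the origin is $\varrho_0(1)/2\pi$, which gives Eq. (26).

At $v_0=1$, Eq. (18) gives $z_-=6\pm\sqrt{21}+O(K^{3/5})$, analytically in $K^{3/5}$. Since $\partial K_-^{(\ell)}/\partial z_-=o(1/\ell)$, the interval in $K$ still has length $\sim L/\ell^2$. Each window has width $\sim\frac95|Q|L^{9/5}\ell^{-14/5}$ in $q_-$. The two values of $Q$ have opposite signs, and $q_-$ has density $1/2\pi$. This gives Eq. (25). ∎

Equation (26) derives, for a single passage through the collision zone, the exponent observed numerically in Ref. [4]. It also supplies the amplitude.

### D. Oscillating disk and other convex targets

**Theorem 4.** Let $R>5\pi/2$, in units of the amplitude. For every emission phase, the cross sections in speed and in angle each have infinitely many RSs if $v_0=1$, and finitely many otherwise.

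*Proof.* The Lemma covers $v_0\ne1$. For $v_0=1$, a ray first meets the disk at phase zero when $\sqrt{R^2-b^2}\equiv-x_0\pmod{2\pi}$. Since $R>5\pi/2$, there is such a $b=R\sin\varphi_0>0$ with $R\cos\varphi_0>\pi/2$.

At this contact the relative velocity vanishes, $g=0$ and $\dot g=\cos\varphi_0>0$. By Eq. (22), $\varphi$ then increases, and $g$ first returns to zero at a time $T<\pi$ with $\varphi(T)<\pi/2$. The bracket in Eq. (22) decreases strictly and vanishes at the maximum of $g$, so $\dot g(T)<0$.

Argument (ii) of the Lemma, with time reversed, shows that the outgoing line has no later contact. It recedes because $v_y>0$. The arc is therefore regular. Also $dq_-/db=\sin\varphi_0\ne0$.

It remains to check that $\chi\ne0$. For the speed this means that $\mathbf v_+\cdot\hat{\mathbf n}_+=-\cos T\cos\varphi(T)$ is nonzero. Equation (22) gives $R\dot\varphi\le1-\cos t$ and $R(\varphi-\varphi_0)\le t-\sin t$. If $T=\pi/2$, then $R\cos\varphi(T)=R^2\dot\varphi^2\le1$. This implies $R\cos\varphi_0\le\pi/2$, contrary to our choice of $b$.

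For the angle we need the tangential velocity $v_\parallel=\cos t\sin\varphi+R\dot\varphi$ to be nonzero at $T$. We have $\dot v_\parallel=\cos t\;d(\sin\varphi)/dt$ and $\varphi(T)-\varphi_0\le(\pi/R)\sin\varphi(T)$. Hence

$$
v_\parallel(T)\ge2\sin\varphi_0-\sin\varphi(T)\ge(1-2\pi/R)\sin\varphi(T)>0.
$$

The Corollary applies to both observables. ∎

The disk of Ref. [1] has $R=100$ and $v_0=1$, so its RSs form an infinite set.

Infinite ladders also occur for every bounded analytic convex target. At the point where $\hat{\mathbf n}=(-1,0)$, the gliding arc of the wall is a regular arc of the target. Nearby arcs are regular too, and those starting at relative rest have $dq_-/db=\hat n_y\neq0$. At $v_0=1$ the Corollary thus gives a ladder in speed for an open set of emission phases.

For oblique beams the velocity need not be tuned to one value. A nearby arc starting at $(s,m)$ has $t_-=O(m^2)$. Its incoming velocity is $(\cos t_-,0)+m\hat{\mathbf t}(s)$, where $\hat{\mathbf t}$ is the unit tangent. The Jacobian with respect to $(s,m)$ is $\pm\kappa m+O(m^4)$, which is nonzero for small $m\ne0$ wherever $\kappa>0$. Every beam velocity in a nonempty open set therefore produces an infinite ladder at a suitable emission phase.

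## VI. THE INVERSE SCATTERING PROBLEM

Reference [1] asked whether the oscillation law can be seen in the peaks. Consider a wall with any analytic law of period $\mathcal T$ whose acceleration has exactly two zeros per period, both simple. The arguments given above for the wall apply unchanged. Gliding starts at the maximum wall velocity $u_{max}$ and ends at the minimum $u_{min}$.

At beam velocity $u_{max}$, the rainbow speeds are $|u_{min}|+[C_++o(1)]\ell^{-6/5}$. The largest beam velocity allowing $\ell$ collisions is $u_{max}+[C_-+o(1)]\ell^{-6/5}$. The amplitudes, and the collision statistics of a broad beam, are

$$
C_\pm=P_{max}\gamma_\pm^{1/5}L^{6/5},\qquad W_\ell\sim\frac{\varrho_0(u_{max})L^3}{4u_{max}\mathcal T}\,\ell^{-4}.\tag{27}
$$

Thus $(C_+/C_-)^5$ is the ratio of the magnitudes of the wall's jerk at its two velocity extrema. It equals one for harmonic motion. If the period is known, the tail of $W_\ell$ determines $L$, and the two ladders then determine $\gamma_+$ and $\gamma_-$ separately. None of these data requires a synchronized beam.

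## VII. CONCLUDING REMARKS

Near a regular gliding arc, scattering with many collisions is governed by the single function $P$. The shape of the target and its law of motion fix only the accumulation point, direction and scale of the rainbow ladder. The RSs in speed and in angle arise from the same maximum of $P$, which establishes for large $\ell$ the pairing reported in Ref. [1]. The proof of Theorem 2 uses only the form of Eq. (1), so it also holds in higher dimensions.

The statement that each window contains exactly one RS is asymptotic; we have not proved it for small $\ell$. Arcs whose normal load has a multiple zero are also outside our results, and we expect different exponents for them.
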